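\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\frc}{\mathfrak c}
\newcommand{\sM}{\mathsf M}
\newcommand{\hP}{\widehat{\bbP}}
\newcommand{\hE}{\widehat{\bbE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

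\title{On the Almost Sure Growth of Covering Numbers in Subcritical and Critical Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $N_\eps$ of metric balls of radius $\eps$ which are needed to cover a bounded set in $\gamma$-Liouville quantum gravity (LQG). For every $\gamma\in(0,2]$, we show that $\eps^dN_\eps$ converges almost surely to a deterministic multiple of the LQG area of the set, provided its boundary carries no area. Here $d$ is the dimension exponent of the metric. For sets with a regular boundary, we show that the error is almost surely bounded by a power of $\eps$. Gwynne and Sung~\cite{GS} proved convergence in probability for $\gamma<2$, with a normalization known up to bounded factors, and left open both almost sure convergence and its speed. Our results settle these two questions, identify the normalization as a pure power, and include the critical case. The proof uses an analogue of the Bessel-3 backbone representation which Hartung, Louidor and Wu~\cite{HLW} developed for the extremal clusters of branching Brownian motion.
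\end{abstract}

\tableofcontents

\section{Introduction and results}
\subsection{Setup}
An LQG surface carries a measure and a metric, which are constructed by different approximation schemes. This paper is about recovering the first from the second by counting balls. We begin with the definitions and with what is known.

Let $h$ be a whole-plane Gaussian free field (GFF). Write $h_r(z)$ for (a jointly continuous version of) its average on the circle of radius $r$ around $z$, and normalize $h$ by $h_1(0)=0$. Fix $\gamma\in(0,2]$ and set $Q:=2/\gamma+\gamma/2$. The \emph{LQG measure} is the vague limit in probability
\begin{equation}\label{e:mu}
\mu_h(\rmd z):=\lim_{r\to0}
\begin{cases}
r^{\gamma^2/2}\,\rme^{\gamma h_r(z)}\,\rmd z\,, & \gamma<2\,,\\
\big(2\log(1/r)-h_r(z)\big)\,r^{2}\,\rme^{2h_r(z)}\,\rmd z\,, & \gamma=2\,.
\end{cases}
\end{equation}
See~\cite{DS,RV} for the subcritical case $\gamma<2$ and~\cite{DRSV1,DRSV2,Po} for the critical case $\gamma=2$.

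The \emph{LQG metric} $D_h$ is the limit of Liouville first passage percolation with a parameter $\xi=\xi(\gamma)>0$. It was constructed for $\gamma<2$ by Ding, Dub\'edat, Dunlap and Falconet~\cite{DDDF} and Gwynne and Miller~\cite{GM}, and for $\gamma=2$ by Ding and Gwynne~\cite{DGu,DGc}, building on work of Pfeffer~\cite{Pf}. Almost surely, for all continuous $f$,
\begin{equation}\label{e:weyl}
D_{h+f}=\rme^{\xi f}\cdot D_h\,,\qquad \mu_{h+f}=\rme^{\gamma f}\mu_h\,,
\end{equation}
where $\rme^{\xi f}\cdot D_h$ is the length metric obtained by integrating $\rme^{\xi f}$ against $D_h$-length. Area thus scales as distance to the power
\begin{equation}
d:=\gamma/\xi\,.
\end{equation}
For $\gamma<2$, this is the Hausdorff dimension of $D_h$~\cite{GP}.

Given a bounded set $S\subset\bbC$, the \emph{covering number} $N_\eps(S;D_h)$ is the least number of open $D_h$-balls of radius $\eps$ whose union contains $S$. For $\gamma<2$ and $S$ with non-empty interior, Ang, Falconet and Sun~\cite{AFS} showed that $N_\eps(S;D_h)=\eps^{-d+o(1)}$. Gwynne and Sung~\cite{GS} then answered Problem~7.10 of~\cite{GM} by proving that $\mu_h$ is the Minkowski content of $D_h$. Precisely, for $\gamma<2$ they found deterministic numbers $\mathfrak b_\eps$ such that
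\begin{equation}\label{e:GS}
\frac{N_\eps(S;D_h)}{\mathfrak b_\eps}\ \overset{\bbP}{\underset{\eps\to0}{\longrightarrow}}\ \mu_h(S)\,,
\end{equation}
whenever $S$ is a bounded Borel set with $\mu_h(\partial S)=0$ almost surely. They showed that $\mathfrak b_\eps$ is regularly varying and that $\eps^d\mathfrak b_\eps$ is bounded away from $0$ and $\infty$. Their main tool is the mating-of-trees theory of~\cite{DMS}. Related results are Le Gall's description of the volume of the Brownian sphere as a Hausdorff measure~\cite{LG}, and the recent Minkowski content construction of the measure on the CLE gasket by Miller and Yuan~\cite{MY}.

\subsection{Results}
In the discussion following their Theorem~1.1, the authors of~\cite{GS} leave open whether~\eqref{e:GS} holds almost surely, and note that their method gives no speed of convergence. Their work also does not decide whether $\eps^d\mathfrak b_\eps$ converges, and does not apply at $\gamma=2$. Our first theorem gives the almost sure limit, with a pure power, in the whole range of $\gamma$.

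\begin{thm}\label{t:1}
For each $\gamma\in(0,2]$ there is a constant $\frc\in(0,\infty)$ such that almost surely, simultaneously for all continuous $f:\bbC\to\bbR$ and all bounded Borel sets $S$ with $\mu_h(\partial S)=0$,
\begin{equation}
\eps^d\,N_\eps(S;D_{h+f})\underset{\eps\to0}{\longrightarrow}\frc\,\mu_{h+f}(S)\,.
\end{equation}
\end{thm}

Comparison with~\eqref{e:GS} yields
\begin{cor}
If $\gamma<2$, then $\eps^d\mathfrak b_\eps\to\frc$ as $\eps\to0$.
\end{cor}

Our second theorem bounds the speed. It applies, for instance, to all discs and polygons with $\kappa=1$.

\begin{thm}\label{t:2}
Let $\gamma\in(0,2]$ and $\kappa>0$. There is $\alpha=\alpha(\gamma,\kappa)>0$ with the following property. If $S$ is a deterministic bounded Borel set, and the Euclidean $\delta$-neighborhood of $\partial S$ has Lebesgue measure $O(\delta^\kappa)$ as $\delta\to0$, then almost surely
\begin{equation}
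N_\eps(S;D_h)=\frc\,\mu_h(S)\,\eps^{-d}+O\big(\eps^{-d+\alpha}\big)\qquad\text{as }\eps\to0\,.
\end{equation}
\end{thm}

We identify neither $\frc$ nor the best $\alpha$. Note that no logarithm appears at $\gamma=2$, in either the leading term or the error. This is so even though a logarithmic factor is needed in~\eqref{e:mu}, the measure has infinite mean, and the metric has only a logarithmic modulus of continuity~\cite{DGc}.

Both theorems rest on a representation of the surface around a $\mu_h$-typical point. Given $z\in\bbC$, parametrize $\bbC\setminus\{z\}$ by the cylinder via $(t,\theta)\mapsto z+\rme^{-t+i\theta}$. The \emph{backbone} at $z$ is the function
\begin{equation}
A^z_t:=Qt-h_{\rme^{-t}}(z)+h_1(z)\,,\qquad t\in\bbR\,.
\end{equation}
The \emph{decoration} at $z$ is the triple $\cL^z=(h^\circ,D^\circ,\mu^\circ)$ on the cylinder, given by
\begin{equation}
h^\circ:=h-h_{\rme^{-t}}(z)\,,\qquad D^\circ:=\rme^{\xi(A^z-h_1(z))}\cdot D_h\,,\qquad \mu^\circ:=\rme^{\gamma(A^z-h_1(z))}\mu_h\,.
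\end{equation}
Conversely, a continuous function $A$ and a decoration define a metric $D^A:=\rme^{-\xi A}\cdot D^\circ$ and a measure $\mu^A:=\rme^{-\gamma A}\mu^\circ$. We add a massless \emph{root} $o$ at $t=+\infty$, set $D^A(u,o):=\lim_{T\to\infty}D^A(u,\{t\ge T\})$, and allow paths to pass through $o$. Identifying $o$ with $z$, we then have
\begin{equation}\label{e:recon}
D_h=\rme^{\xi h_1(z)}D^{A^z}\,,\qquad \mu_h=\rme^{\gamma h_1(z)}\mu^{A^z}\,.
\end{equation}

Let $a:=Q-\gamma\ge0$, and let $Y$ be a Brownian motion with drift $a$, started from $0$ and conditioned to stay positive. At $\gamma=2$ we have $a=0$, and $Y$ is a Bessel-3 process. Let $A^*$ equal $Y$ for $t\ge0$, and let $(A^*_{-t})_{t\ge0}$ be an independent Brownian motion with drift $-a$ started from $0$. The \emph{cone} $(D^*,\mu^*)$ is the geometry built from $A^*$ and an independent copy of $\cL^0$. Its law is denoted by $\bbP^*$.

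To sample a typical point, let $K$ be the closed disc of radius $1/4$ around $0$, let $\sM$ be the $\mu_h$-mass of the disc of radius $2$ around $0$, and define the sub-probability measure
\begin{equation}
\hP(\rmd z,\rmd h):=1_K(z)\,\sM^{-1}\mu_h(\rmd z)\,\bbP(\rmd h)\,.
\end{equation}
For $y\geq0$, let $\tau_y$ be the last time at which the backbone equals $y$. Cutting at this time gives an \emph{outer} and an \emph{inner} part,
\begin{equation}
\cO_y:=\big(z,\,\tau_y,\,A^z|_{(-\infty,\tau_y]},\,\cL^z|_{t<\tau_y}\big)\,,\qquad
\cI_{y,s}:=\big((A^z_{\tau_y+t}-y)_{t\ge0},\ \cL^z(\tau_y+\cdot)|_{t>s}\big)\,,
\end{equation}
where $s\ge0$ and the restriction of a metric means its internal metric. On the cone we write $\cI_{*,s}:=(Y,\cL|_{t>s})$.

\begin{thm}\label{t:3}
The times $\tau_y$ are finite $\hP$-a.e., and there are $C,c\in(0,\infty)$ such that the following holds for all $y\ge0$.
\begin{enumerate}
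\item For every measurable $G\ge0$ and every Borel set $S$, with $|S|$ its Lebesgue measure,
\begin{equation}\label{e:dom}
\hE\, G(\cI_{y,0})\le C\big(\bbE^*G(\cI_{*,0})^2\big)^{1/2}\,,\qquad \hP(z\in S)\le C|S|\,.
\end{equation}
\item The inner part has small mass:
\begin{equation}\label{e:small}
\hE\big[\sM^{-1}\mu_h(\{t\ge\tau_y\})\big]\le C\rme^{-cy}\,.
\end{equation}
\item The inner part is close to an independent piece of the cone:
\begin{equation}\label{e:TV}
\Big\|\hP\big((\cO_y,\cI_{y,y})\in\cdot\big)-\hP(\cO_y\in\cdot)\otimes\bbP^*(\cI_{*,y}\in\cdot)\Big\|_{\rm TV}\le C\rme^{-cy}\,.
\end{equation}
\item Almost surely, the cone is a length space with the topology of the plane and with relatively compact balls, and $\mu^*$ is a Radon measure of full support.
\end{enumerate}
\end{thm}

Theorem~\ref{t:3} is analogous to the strong representation of the cluster law in~\cite{HLW}, whose terminology we borrow. There, the neighborhood of an extremal particle of branching Brownian motion is realized as a backbone dressed with independent decorations, and the backbone is compared with a Bessel-3 process in total variation over an infinite time horizon. Qualitative versions of our statement are known. For $\gamma<2$ the cone is the $\gamma$-quantum cone of~\cite{DMS}, where the splitting into $A^z$ and $h^\circ$ and the convergence to the cone can be found. The Bessel-3 process at a typical point of critical chaos appears in~\cite{DRSV1,DRSV2,Po}, and a boundary analogue of the critical cone is in~\cite{HP}. What we need in addition is independence from the outer part, with an exponentially small error.

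\subsection{Proof outline}
Our plan resembles the one by which the growth of extremal level sets is upgraded to an almost sure statement in~\cite{HLW}. The rare configurations which dominate the moments are suppressed, the rest is described by a backbone, and the Borel--Cantelli lemma is applied along a mesh, with monotonicity filling the gaps. In our case the rare configurations are those in which the backbone goes very low. They are responsible for $\bbE\sM=\infty$ at $\gamma=2$, and dividing by $\sM$ gives them an exponentially small weight.

The first step is a law of large numbers. Let $F_\eps(z)$ be a bounded function of the rescaled ball of radius $\eps$ around $z$. The second moment of its $\mu_h$-average is a $\hP$-correlation between $F_\eps(z)$ and that average. If $y$ is a small multiple of $\log(1/\eps)$, then up to small errors the former depends only on the inner part and the latter only on the outer part. Hence~\eqref{e:TV} bounds the variance by a power of $\eps$. It is important to cut at a last passage time, rather than at a deterministic one. After $\tau_y$ the backbone never returns to level $y$, whereas a Bessel-3 process returns to a low level after a fixed time with a probability that decays only polynomially.

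The second step is to approximate $N_\eps$, which solves a global optimization problem, by such an average. We split the surface into cells of diameter of order $R\eps$, using the random partition of Calinescu, Karloff and Rabani~\cite{CKR} and a padding estimate in the style of~\cite{MN}, and we optimize in each cell separately. The same principle underlies parameter testing for graphs of subexponential growth~\cite{El}.

The remaining difficulty is that \emph{all} points must be covered, while Theorem~\ref{t:3} only concerns typical ones. Many balls of tiny mass could go unnoticed. We exclude this by constructing a local weight $w$, with finite moments, whose integral over \emph{every} ball of radius $1/2$ is at least one. This is done by an iteration of De Giorgi type, which needs only a very crude a priori bound on the mass of balls and therefore applies at $\gamma=2$.

\paragraph{Organization of the paper}
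Section~\ref{s:2} collects the known results that we use, together with some simple consequences. Section~\ref{s:3} derives Theorems~\ref{t:1} and~\ref{t:2} from three propositions and proves the one which concerns covering. The other two are deduced from Theorem~\ref{t:3} in Section~\ref{s:4}. The proof of Theorem~\ref{t:3}, which uses only Section~\ref{s:2}, is in Section~\ref{s:5}.

\section{Preliminaries}\label{s:2}
\subsection{Additional notation}
Open Euclidean discs are denoted by $B_r(z)$. Open balls and neighborhoods in the metric under consideration are denoted by $\cB_r(z)$ and $\cB_r(S)$. We identify an interval of values of $t$ with the corresponding slab of the cylinder. The distance \emph{across} a slab or an annulus is the distance between its two boundary circles. The distance \emph{around} it is the infimal length of a loop in its interior which separates these circles. Constants $C,c\in(0,\infty)$ may depend on $\gamma$ and may change from line to line.

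Consider triples $(z,D,\mu)$ of a point, a metric and a measure on the plane, with the properties in Part~4 of Theorem~\ref{t:3}. A \emph{functional of range $R$} is a measurable function $F(z,D,\mu)$ which depends only on the isomorphism class of the pointed metric measure space $\cB_R(z)$. Since $D$ is a length metric, $F$ can be computed from the measure and the internal metric on any open set containing $\cB_{2R}(z)$. We write
\begin{equation}
F_\eps(z):=F\big(z,\eps^{-1}D_h,\eps^{-d}\mu_h\big)\,,\qquad \bbE^*F:=\bbE^*F(o,D^*,\mu^*)\,.
\end{equation}
The basic example is the volume $V^r:=\mu(\cB_r(z))$.

\subsection{The LQG measure and metric}
We use the following known facts, valid for all $\gamma\in(0,2]$ unless stated otherwise.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Basic properties} \cite{GM,DFGPS,DGu,DGc,Pf,RV,Po2}. Almost surely, $D_h$ is a length metric with the Euclidean topology and relatively compact balls, and $\mu_h$ is a non-atomic Radon measure of full support. For a GFF plus a (possibly random) continuous function, the internal metric and the measure on a deterministic open set are a.s.\ determined by the field on that set. For fixed $r>0$ and $z$, the map $u\mapsto ru+z$ a.s.\ carries the metric and measure of $h(r\cdot+z)+Q\log r$ to those of $h$.

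\item\label{F2} \emph{Moments.} For a fixed annulus, the $D_h$-distances across and around it have all positive moments, and the distance across has all negative moments~\cite[Lemma~2.1 and the remark following it]{DGc}. For a bounded non-empty open set $U$ and $q<1$, we have $\bbE\mu_h(U)^q<\infty$~\cite{RV,DRSV2,Po2}.

\item\label{F3} \emph{Modulus of continuity} \cite[Theorem~1.7]{DFGPS}, \cite[Theorem~1.7]{DGc}. There is $\vartheta>0$ such that a.s.\ $D_h(u,v)=O\big((\log\frac1{|u-v|})^{-\vartheta}\big)$ as $|u-v|\to0$, uniformly on compact sets.

\item\label{F4} \emph{Near-independence of annuli} \cite[Lemma~3.1]{GMl}. For each $b>0$ there are $p<1$ and $C$ with the following property. If each event $E_i$ has probability at least $p$ and is determined by $h-h_{\rme^{-4i}}(0)$ on $\{\rme^{-4i-4}<|u|<\rme^{-4i-1}\}$, then the probability that none of $E_1,\dots,E_n$ occurs is at most $C\rme^{-bn}$.

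\item\label{F5} \emph{Approximations.} Almost surely, $h_{\rme^{-t}}(z)-2t$ is bounded above over $t\ge0$ and $z$ in any compact set~\cite[Lemma~2.3]{Po}. Also, $r^2\rme^{2h_r(z)}\rmd z\to0$ in probability~\cite[Theorem~2.7]{Po}.

\item\label{F6} \emph{Uniform integrability.} Let $h^0$ be a zero-boundary GFF in $B_{20}(0)$, and let $v_r(z)$ be the variance of $h^0_r(z)$. If $\gamma<2$, the integrals over $B_1(0)$ of $\exp(\gamma h_r^0-\gamma^2v_r/2)$, $r\le1$, are uniformly integrable~\cite{Be}. If $\gamma=2$, then for each $\beta>0$ the same holds for
\[
\big(2v_r-h^0_r+\beta\big)\,\rme^{2h^0_r-2v_r}\,1\big\{2v_{r'}-h^0_{r'}+\beta>1\ \text{ for all }r'\in[r,1]\big\}\,,
\]
by~\cite[Proposition~3.6]{Po}.
\end{enumerate}
The results quoted from~\cite{Po} are stated for the zero-boundary GFF. Those in~\ref{F5} pass to $h$ since $h-h^0$ may be taken harmonic in $B_{20}(0)$.

The following bounds are very weak, but they hold at all points.

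\begin{lem}\label{l:apriori}
There is a deterministic $\chi\ge1$ such that a.s., for every compact set, all $z$ in it and all small enough $r$,
\begin{equation}
\cB_{r^\chi}(z)\subset B_r(z)\,,\qquad \mu_h(\cB_r(z))\ge\exp(-r^{-\chi})\,.
\end{equation}
\end{lem}
\begin{proof}
By~\ref{F1}, the distance across $B_{2r}(v)\setminus B_r(v)$ and the mass of $B_r(v)$ equal $r^{\xi Q}\rme^{\xi h_r(v)}$ and $r^{\gamma Q}\rme^{\gamma h_r(v)}$, respectively, times variables whose laws do not depend on $r$ or $v$. By~\ref{F2} and the Cauchy--Schwarz inequality, their reciprocals have mean $O(r^{-C})$, locally uniformly in $v$. Markov's inequality and the Borel--Cantelli lemma then show that both are at least $r^{C'}$ for all small dyadic $r$ and all $v\in\frac r2\bbZ^2$ in a given bounded set. This gives the first claim, and a polynomial lower bound on the mass of all small discs. The second claim follows because, by~\ref{F3}, $\cB_r(z)$ contains a disc of radius $\exp(-r^{-2/\vartheta})$ for small $r$.
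\end{proof}

\subsection{The decoration}
Let $\cL=(h^\circ,D^\circ,\mu^\circ)$ have the law of $\cL^0$. Denote by $\ell_k$ the $D^\circ$-distance across $[k,k+1]$. Denote by $U_k$ the sum of the $D^\circ$-distances around $[k,k+1]$ and across $[k,k+2]$. Say that $k$ is \emph{$\Lambda$-good} if $\mu^\circ([k,k+1])\ge1/\Lambda$ and any two points of $[k,k+1]$ are joined inside $(k-1,k+2)$ by a path of $D^\circ$-length at most $\Lambda$. Let $J_\Lambda$ be the first $\Lambda$-good integer $k\ge2$.

\begin{lem}\label{l:dec}
\begin{enumerate}
\item For fixed $z$, under $\bbP$, the backbone $A^z$ is a two-sided Brownian motion with drift $Q$, independent of $\cL^z$. The law of $\cL^z$ does not depend on $z$ and is invariant under shifts of $t$.
\item For $s\ge1$, the joint law of $\cL|_{t<0}$ and $\cL|_{t>s}$ is within total variation distance $C\rme^{-s}$ of the product of its marginals.
\item The variables $U_0$, $1/\ell_0$ and $1/\mu^\circ([0,1])$ have all positive moments, and $\bbE\mu^\circ([0,1])^{1/2}<\infty$.
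\item For every $b>0$ there is $\Lambda$ such that $\bbP(J_\Lambda>n)=O(\rme^{-bn})$.
\end{enumerate}
\end{lem}
\begin{proof}
The law of $A^z$ and its independence from $h^\circ$ are standard~\cite[Lemma~4.9]{DMS}. On a bounded open slab, $(D^\circ,\mu^\circ)$ is by~\eqref{e:weyl} the geometry of the field $h^\circ+Qt$, which there is a GFF plus a continuous function. By~\ref{F1}, it is determined by $h^\circ$ on that slab. The invariances follow from~\ref{F1}, since the law of $h$ modulo constants is invariant under translation and scaling.

For Part~2, recall that the covariance of $h^\circ$ is $\sum_{n\ge1}n^{-1}\rme^{-n|t-t'|}\cos n(\theta-\theta')$. The sine and cosine coefficients of $h^\circ$ are therefore independent stationary Ornstein--Uhlenbeck processes, with correlation $\rme^{-ns}$ at lag $s$. By their Markov property, the mutual information between $h^\circ|_{t<0}$ and $h^\circ|_{t>s}$ is $-\sum_{n\geq1}\log(1-\rme^{-2ns})\le C\rme^{-2s}$. Now apply Pinsker's inequality.

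For Part~3, take $z=0$ and condition on $\sup_{[-1,3]}|A^0|\le1$. This event has positive probability and is independent of $\cL^0$. On it, the quantities in question are comparable to those in~\ref{F2}.

Finally, the probability that $k$ is $\Lambda$-good does not depend on $k$ and tends to one as $\Lambda\to\infty$. Part~4 follows from~\ref{F4}, applied to the events that $4i+2$ is $\Lambda$-good.
\end{proof}

\subsection{The Bessel-3 process and the cone}
The process $Y$ can be realized as the norm of a three-dimensional Brownian motion which starts from $0$ and has a drift of norm $a$~\cite{RP}. In particular, for $q>0$ and $n\ge1$,
\begin{equation}\label{e:supY}
\bbE\exp\Big(q\sup_{[0,n]}Y\Big)\le C_q\rme^{C_qn}\,,\qquad \bbP\Big(\sup_{[0,n+2]}Y>(a+3)n\Big)\le C\rme^{-cn}\,.
\end{equation}
We shall use two path decompositions of Williams~\cite{Wi}. Let $g(u):=1-\rme^{-2au}$ if $a>0$, and $g(u):=u$ if $a=0$.

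\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Let $\tau$ be the last time at which $Y$ equals $y>0$. Then $(Y_{\tau+t}-y)_{t\ge0}$ has the law of $Y$ and is independent of $Y|_{[0,\tau]}$. Moreover, $(Y_{\tau-t}-y)_{t\le\tau}$ is a Brownian motion with drift $-a$, stopped when it hits $-y$.
\item\label{W2} For $m>0$, let $P_m$ be the law of the path which runs as a Brownian motion with drift $-a$ from $0$ until the time $\sigma$ at which it hits $-m$, and then continues as $-m$ plus an independent copy of $Y$. If $W$ is a Brownian motion with drift $a$ from $0$ and $\beta>0$, then $g(W_T+\beta)1\{\min_{[0,T]}W>-\beta\}$ is a martingale. It is the density of $\int_0^\beta g'(m)P_m\,\rmd m$ with respect to the law of $W$, on the $\sigma$-field up to time $T$.
\end{enumerate}

By~\ref{W1}, the law of $A^*$ is preserved if we shift time by the last passage time at level $y$ and subtract $y$. The decoration is stationary and independent of $A^*$, and $\gamma=\xi d$. Hence the cone is scale invariant: as pointed metric measure spaces,
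\begin{equation}\label{e:scale}
(o,\,r^{-1}D^*,\,r^{-d}\mu^*)\overset{\rmd}{=}(o,\,D^*,\,\mu^*)\,,\qquad r>0\,.
\end{equation}

Sums along the backbone will be controlled by the next lemma.

\begin{lem}\label{l:sum}
For every $\lambda>0$, the sum $\sum_{k\ge0}\sup_{[k,k+2]}\rme^{-\lambda Y}$ has all positive moments.
\end{lem}
\begin{proof}
Let $Z_k\le1$ be the $k$-th term, and use the three-dimensional realization of $Y$. From any starting point, the density of the motion at time $k$ is at most $k^{-3/2}$. Its oscillation on $[k,k+2]$ is independent of the past and has exponential moments. So $\sum_k\bbE Z_k\le C$, uniformly in the starting point. By the Markov property, the conditional mean of $\sum_{k\ge j}Z_k$, given the path up to time $j+2$, is at most $C+2$. Summing out the indices from the largest to the smallest, we get
\[
\bbE\Big(\sum_kZ_k\Big)^n\le n!\sum_{k_1\le\dots\le k_n}\bbE\, Z_{k_1}\cdots Z_{k_n}\le n!\,(C+2)^n\,.\qedhere
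\]
\end{proof}

\section{Almost sure growth of covering numbers}\label{s:3}
The proofs of Theorems~\ref{t:1} and~\ref{t:2} are based on three propositions. The first is a quantitative law of large numbers.

\begin{prop}\label{p:lln}
There are $C,c$ such that for every functional $F$ of range $R$ with $|F|\le1$, every Borel set $S\subset K$ and every $\eps\le1/R$,
\begin{equation}
\bbE\Big(\frac1{\sM}\int_S\big(F_\eps-\bbE^*F\big)\,\rmd\mu_h\Big)^2\le C(R\eps)^c\,.
\end{equation}
\end{prop}

The second says that typical balls are not too light.

\begin{prop}\label{p:neg}
For every $q>0$, we have $\bbE^*(V^1)^{-q}<\infty$ and $\sup_{\eps\le1}\hE\,V^1_\eps(z)^{-q}<\infty$.
\end{prop}

The third, whose proof uses the second, approximates covering numbers by integrals of functionals.

\begin{prop}\label{p:loc}
There is a functional $w$ of range $1$, and for each $R\ge6$ there are functionals $0\le F^R,G^R\le w$ of range $7R$, with the following properties.
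\begin{enumerate}
\item $\bbE^*w^2<\infty$, $\ \sup_{\eps\le1}\hE\, w_\eps(z)^2<\infty$ and $\bbE^*G^R\le CR^{-1/2}$.
\item For each $\eps\le1$ and $R\geq6$, almost surely, every Borel set $S$ with $S\cup\cB_{5R\eps}(\partial S)\subset K$ satisfies
\begin{equation}\label{e:loc}
\Big|\eps^dN_\eps(S;D_h)-\int_SF^R_\eps\,\rmd\mu_h\Big|\le\int_SG^R_\eps\,\rmd\mu_h+2\int_{\cB_{5R\eps}(\partial S)}w_\eps\,\rmd\mu_h\,.
\end{equation}
\end{enumerate}
\end{prop}

We first show how these imply the two theorems.

\begin{proof}[Proof of Theorem~\ref{t:2}]
By~\ref{F1}, a dilation of the plane turns $h$ into a normalized GFF plus a random constant. Such a constant multiplies distances and areas by $\Theta$ and $\Theta^d$, for some random $\Theta>0$, and this does not affect the statement. We may thus assume that $S\subset B_{1/8}(0)$. Write $\|X\|:=\bbE[|X|/\sM]$.

Let $F$ be $F^R$ or $G^R$, with $7R\eps\le1$. For $\Lambda\ge1$, apply Proposition~\ref{p:lln} to $(F\wedge\Lambda)/\Lambda$, and bound the remainder $(F-\Lambda)^+$ by $w^2/\Lambda$. This gives a bound of $C\Lambda(R\eps)^{c/2}+C/\Lambda$ for the left hand side below. Optimizing over $\Lambda$ and renaming $c$, we obtain
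\begin{equation}\label{e:lln2}
\Big\|\int_S(F_\eps-\bbE^*F)\,\rmd\mu_h\Big\|\le C(R\eps)^c\,.
\end{equation}
For $\delta<1/8$, let $S_\delta$ be the Euclidean $\delta$-neighborhood of $\partial S$, and set
\[
\cE(\eps,R,\delta):=\Big|\int_S(F^R_\eps-\bbE^*F^R)\,\rmd\mu_h\Big|+\int_SG^R_\eps\,\rmd\mu_h+2\int_{S_\delta}w_\eps\,\rmd\mu_h\,.
\]
By the Cauchy--Schwarz inequality and~\eqref{e:dom}, the last term has norm at most $C|S_\delta|^{1/2}$. Together with~\eqref{e:lln2} and Part~1 of Proposition~\ref{p:loc}, this gives
\begin{equation}\label{e:err}
\|\cE(\eps,R,\delta)\|\le C\big((R\eps)^c+R^{-1/2}+\delta^{\kappa/2}\big)\,,
\end{equation}
where $C$, but not $c$, may depend on $S$. On the other hand, by~\eqref{e:loc},
\begin{equation}\label{e:err2}
\big|\eps^dN_\eps(S;D_h)-\bbE^*F^R\,\mu_h(S)\big|\le\cE(\eps,R,\delta)\qquad\text{on }\ \{\cB_{5R\eps}(\partial S)\subset S_\delta\}\,.
\end{equation}

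To define $\frc$, take $S$ to be a disc and use~\eqref{e:err} and~\eqref{e:err2} with two values $R\le R'$. Letting $\eps\to0$ and then $\delta\to0$, we find that $|\bbE^*F^R-\bbE^*F^{R'}|\le CR^{-1/2}$. So there is a finite $\frc$, depending only on $\gamma$, with
\begin{equation}\label{e:c}
|\bbE^*F^R-\frc|\le CR^{-1/2}\,.
\end{equation}

Now return to a general $S$ and choose $R=\eps^{-1/2}$ and $\delta=\eps^{1/(3\chi)}$. By Lemma~\ref{l:apriori}, the inclusion in~\eqref{e:err2} a.s.\ holds for all small $\eps$. The right hand sides of~\eqref{e:err} and~\eqref{e:c} are $O(\eps^{3\alpha})$ for some $\alpha=\alpha(\gamma,\kappa)>0$. Along the mesh $\eps_n:=n^{-1/\alpha}$, Markov's inequality bounds the probability that $\cE>\eps_n^\alpha\sM$ by $Cn^{-2}$. By the Borel--Cantelli lemma, almost surely
\[
\eps_n^dN_{\eps_n}(S;D_h)=\frc\,\mu_h(S)+O(\eps_n^\alpha)\,.
\]
Since $N_\eps$ is monotone in $\eps$ and $\eps_n/\eps_{n+1}=1+O(\eps_n^\alpha)$, the same holds for all small $\eps$.

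It remains to check that $\frc>0$. A ball of radius $\eps$ is contained in $\cB_{2\eps}(z)$ for each of its points $z$. Thus the integral of $1/\mu_h(\cB_{2\eps}(z))$ over such a ball is at most one, and
\[
\eps^dN_\eps(S;D_h)\ge\int_S\big(1\wedge(1/V^2_\eps)\big)\,\rmd\mu_h\,.
\]
By Proposition~\ref{p:lln}, this implies $\frc\ge\bbE^*[1\wedge(1/V^2)]$, which is positive by Part~4 of Theorem~\ref{t:3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Almost surely, every closed square $S$ with rational corners satisfies the conclusion of Theorem~\ref{t:2} and has $\mu_h(\partial S)=0$. (The latter follows from~\eqref{e:dom} and scaling.) We work on this event, intersected with the one in~\eqref{e:weyl}.

Let $f$ be continuous, with $f_-\le f\le f_+$ on a neighborhood of such a square $S$. For small $\eps$, all relevant balls lie in this neighborhood, so that
\[
N_{\eps\exp(-\xi f_-)}(S;D_h)\le N_\eps(S;D_{h+f})\le N_{\eps\exp(-\xi f_+)}(S;D_h)\,.
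\]
All limit points of $\eps^dN_\eps(S;D_{h+f})$ therefore lie between $\frc\,\rme^{\gamma f_-}\mu_h(S)$ and $\frc\,\rme^{\gamma f_+}\mu_h(S)$.

Covering numbers are monotone and subadditive in the set. They are also additive over finitely many disjoint compact sets, once $\eps$ is small. Given any bounded set $S$, cover its closure $\overline S$ by small squares with disjoint interiors, and exhaust its interior by finite families of disjoint small squares. By the uniform continuity of $f$ on compact sets, we get
\[
\frc\,\mu_{h+f}({\rm int}\,S)\le\liminf_{\eps\to0}\eps^dN_\eps(S;D_{h+f})\le\limsup_{\eps\to0}\eps^dN_\eps(S;D_{h+f})\le\frc\,\mu_{h+f}(\overline S)\,.
\]
The two ends agree if $\mu_h(\partial S)=0$.
\end{proof}

\subsection{A weight which detects every ball}
With $\chi$ as in Lemma~\ref{l:apriori}, fix $p>2^\chi$, let $\lambda:=2^{dp+1}$ and define
\begin{equation}\label{e:w}
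w:=\lambda^4\Big(1+\sum_{k\ge2}\lambda^{-k}\big(V^{2^{-k}}\big)^{-p}\Big)\,.
\end{equation}
The following lemma is deterministic.

\begin{lem}\label{l:DG}
Suppose that $\log\big(1/\mu(\cB_r(u))\big)\le O(r^{-\chi})$ as $r\to0$, for every point $u$. Then $\int_{\cB_{1/2}(u)}w\,\rmd\mu\ge1$ for every $u$. Consequently, for every bounded set $S$,
\begin{equation}\label{e:Nw}
N_1(S;D)\le\int_{\cB_{1/2}(S)}w\,\rmd\mu\,.
\end{equation}
\end{lem}
\begin{proof}
Let $f_k:=\mu(\cB_{2^{-k}}(u))$, and suppose that the integral is less than one. The first term in~\eqref{e:w} gives $f_1\le\lambda^{-4}$. If $k\ge1$ and $z\in\cB_{2^{-k-1}}(u)$, then $\mu(\cB_{2^{-k-1}}(z))\le f_k$. The term of index $k+1$ in~\eqref{e:w} therefore gives
\[
f_{k+1}\le\lambda^{k+1}f_k^p\,.
\]
Put $\tilde f_k:=\lambda^{k+2}f_k$. Then $\tilde f_1\le\lambda^{-1}$ and, since $p\ge2$,
\[
\tilde f_{k+1}\le\lambda^{2k+4}f_k^p\le\tilde f_k^p\,.
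\]
Hence $\log(1/f_k)\ge p^{k-1}\log\lambda$ for all $k$. As $p>2^\chi$, this contradicts the assumption.

For~\eqref{e:Nw}, take a maximal subset of $S$ with pairwise distances at least one. The unit balls around its points cover $S$, and the balls of radius $1/2$ around them are disjoint.
\end{proof}

\subsection{Covering by a random partition}
We now construct $F^R$ and $G^R$. Given $(D,\mu)$ and $R\ge6$, sample a radius $\rho$ uniformly from $[R,2R]$, and independently a Poisson process on $\bbC\times(0,\infty)$ whose intensity is $\mu$ times Lebesgue measure. We regard the second coordinate as an arrival time, and write $\mathsf P$ and $\mathsf E$ for this auxiliary randomness.

Assign each point of the plane to the earliest Poisson point at distance less than $\rho$ from it. This partitions the plane into \emph{cells} of diameter at most $4R$. Let $\Pi(z)$ be the cell containing $z$. The \emph{core} of a cell $\Pi$ is the compact set $\Pi^-:=\{u:\cB_2(u)\subset\Pi\}$. Define
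\begin{equation}\label{e:FG}
\phi(z):=w(z)\,\Big(1\wedge\frac{N_1(\Pi(z)^-;D)}{\int_{\Pi(z)}w\,\rmd\mu}\Big)\,,\qquad
\pi^R:=1\wedge\Big(\frac6R\log\frac{V^{3R}}{V^{R/2}}\Big)\,,
\end{equation}
with $\phi(z):=0$ if the denominator is $0$ or $\infty$, and set
\begin{equation}
F^R:=\mathsf E\,\phi(z)\,,\qquad G^R:=w\,\pi^R\,.
\end{equation}
Both are bounded by $w$ and have range $7R$. Measurability is not an issue, since the covering number of a compact set can be computed with centers in a countable dense set.

\begin{lem}\label{l:cut}
For every $z$, we have $\mathsf P\big(\cB_3(z)\not\subset\Pi(z)\big)\le\pi^R$. Moreover, $\bbE^*\pi^R\le C/R$.
\end{lem}
\begin{proof}
If the earliest Poisson point in $\cB_{\rho+3}(z)$ lies in $\cB_{\rho-3}(z)$, then all of $\cB_3(z)$ is assigned to it. The probability in question is therefore at most
\[
\mathsf E\Big(1-\frac{V^{\rho-3}}{V^{\rho+3}}\Big)\le\frac1R\int_R^{2R}\log\frac{V^{r+3}}{V^{r-3}}\,\rmd r\le\frac6R\log\frac{V^{2R+3}}{V^{R-3}}\le\frac6R\log\frac{V^{3R}}{V^{R/2}}\,.
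\]

On the cone, let $Z:=\log\big(V^{R/2}/(R/2)^d\big)$ and $Z':=\log\big(V^{3R}/(3R)^d\big)$. These are finite, have the same law by~\eqref{e:scale}, and satisfy $Z'-Z\ge-d\log6$. If both are truncated to $[-n,n]$, their difference has mean zero and obeys the same lower bound. Fatou's lemma gives $\bbE^*(Z'-Z)\le0$. That is, $\bbE^*\log(V^{3R}/V^{R/2})\le d\log6$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:loc}]
We have $V_\eps^{2^{-k}}=2^{-kd}\,V^1_{2^{-k}\eps}$. By Proposition~\ref{p:neg}, the $k$-th term of the sum in~\eqref{e:w} thus has $L^2(\hP)$-norm at most $C\lambda^{-k}2^{kdp}=C2^{-k}$, uniformly in $\eps\le1$. The same bound holds on the cone, by~\eqref{e:scale}. This proves the claims on $w$. Since $\pi^R\le1$, Lemma~\ref{l:cut} gives
\[
\bbE^*G^R\le(\bbE^*w^2)^{1/2}(\bbE^*\pi^R)^{1/2}\le CR^{-1/2}\,.
\]

For Part~2, take $(D,\mu)=(\eps^{-1}D_h,\eps^{-d}\mu_h)$. Almost surely $w$ is integrable on $K$, and Lemma~\ref{l:DG} applies thanks to Lemma~\ref{l:apriori}. For a cell $\Pi\subset K$, the bound~\eqref{e:Nw} gives $N_1(\Pi^-;D)\le\int_\Pi w\,\rmd\mu$. The minimum in the definition of $\phi$ is then superfluous, and
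\begin{equation}\label{e:cell}
\int_\Pi\phi\,\rmd\mu=N_1(\Pi^-;D)\,.
\end{equation}
Let $\Delta:=\cB_{5R}(\partial S)$. As $D$ is a length metric, a cell which meets $S\setminus\Delta$ is contained in $S$, and a cell which meets $S$ is contained in $S\cup\Delta$.

Distinct cores are at distance at least $2$ from each other, so an open unit ball meets at most one of them. Summing~\eqref{e:cell} over the cells which meet $S\setminus\Delta$, we get
\begin{equation}\label{e:low}
N_1(S;D)\ge\int_{S\setminus\Delta}\phi\,\rmd\mu\,.
\end{equation}
In the other direction, cover separately the cores of the cells which meet $S$, and the set $\Gamma$ of points of $S$ which lie in no core. If $z\in\cB_{1/2}(\Gamma)$, then $\cB_3(z)\not\subset\Pi(z)$. By~\eqref{e:cell}, and~\eqref{e:Nw} applied to $\Gamma$,
\begin{equation}\label{e:up}
N_1(S;D)\le\int_{S\cup\Delta}\Big(\phi(z)+w(z)1\{\cB_3(z)\not\subset\Pi(z)\}\Big)\,\mu(\rmd z)\,.
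\end{equation}
Take the $\mathsf E$-mean in~\eqref{e:low} and~\eqref{e:up}, use Lemma~\ref{l:cut}, and bound $F^R$ and $G^R$ by $w$ on $\Delta$. After multiplication by $\eps^d$, this is~\eqref{e:loc}.
\end{proof}

\section{Metric balls around typical points}\label{s:4}
Here we deduce Propositions~\ref{p:lln} and~\ref{p:neg} from Theorem~\ref{t:3}. Two facts are used in both proofs. First, by the Borell--TIS inequality,
\begin{equation}\label{e:H}
\hP\big(|h_1(z)|\ge u\big)\le\bbP\Big(\sup_K|h_1|\ge u\Big)\le C\rme^{-cu^2}\,,\qquad u\geq0\,.
\end{equation}
Second, by~\eqref{e:recon}, the geometry of $h$ on $\{t>\tau_y\}$ is the geometry built from $\cI_{y,0}$, with
\begin{equation}\label{e:factor}
\text{distances multiplied by }\rme^{\xi(h_1(z)-y)}\quad\text{and masses multiplied by }\rme^{\gamma(h_1(z)-y)}\,.
\end{equation}

\subsection{The law of large numbers}
\begin{proof}[Proof of Proposition~\ref{p:lln}]
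By rescaling $F$ and using~\eqref{e:scale}, we may assume that $R=1$. We may also assume that $\bbE^*F=0$ and that $\eps$ is small. Define $y$ by $\eps=\rme^{-\xi(a+7)y}$, and let $I:=\sM^{-1}\int_SF_\eps\,\rmd\mu_h$. Then $|I|\le1$ and
\begin{equation}\label{e:I2}
\bbE I^2=\hE\big[1_S(z)\,F_\eps(z)\,I\big]\,.
\end{equation}
We shall replace $I$ by a function of the outer part, and $F_\eps(z)$ by a function of the inner part and of $h_1(z)$.

\smallskip
\emph{The outer factor.} Let $\cG_{\rm out}$ be the event that
\begin{enumerate}[label=(\roman*)]
\item $\tau_y>\tau_{y/2}+1$,
\item the $D^{A^z}$-distance across $[\tau_{y/2},\tau_{y/2}+1]$ is at least $\rme^{-\xi y}$,
\item $|h_1(z)|\le y$.
\end{enumerate}
Conditions (i) and (ii) concern $\cI_{y/2,0}$. For the corresponding piece of the cone, (i) can fail only if $\sup_{[0,1]}Y\ge y/2$, and (ii) only if $\ell_0\exp(-\xi\sup_{[0,1]}Y)<\rme^{-\xi y/2}$. By~\eqref{e:dom}, \eqref{e:supY}, Lemma~\ref{l:dec} and~\eqref{e:H}, we get $\hP(\cG_{\rm out}^{\rm c})\le C\rme^{-cy}$.

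Under (i), the unit circle around the origin lies in $\{t<1\}\subset\{t<\tau_y\}$. The field $h=h^\circ+Qt-A^z_t+h_1(z)$ has average zero on this circle, so $h_1(z)$ is determined by $\cO_y$. Therefore the event $\cG_{\rm out}$ is determined by $\cO_y$, and on this event so is the geometry of $h$ on $\{t<\tau_y\}$.

On $\cG_{\rm out}$, the $D_h$-distance across the slab in (ii) is at least $\rme^{-2\xi y}>2\eps$. Hence $\cB_{2\eps}(u)\subset\{t<\tau_y\}$ for all $u\in\{t<\tau_{y/2}\}$. It follows that
\[
I':=1_{\cG_{\rm out}}\,\frac{\int_{S\cap\{t<\tau_{y/2}\}}F_\eps\,\rmd\mu_h}{\mu_h\big(B_2(0)\cap\{t<\tau_y\}\big)}
\]
is a function of $\cO_y$. It satisfies $|I'|\le1$, and on $\cG_{\rm out}$ we have $|I-I'|\le2\sM^{-1}\mu_h(\{t\ge\tau_{y/2}\})$. By~\eqref{e:small},
\begin{equation}\label{e:II}
\hE|I-I'|\le C\rme^{-cy}\,.
\end{equation}

\smallskip
\emph{The inner factor.} Let $r_0:=\frac12\rme^{-\xi(a+4)y}$. Let $\cG_{\rm in}$ be the event that, in the geometry built from $\cI_{y,y}$, the distance across $[y+1,y+2]$ exceeds $2r_0$. On the cone, the corresponding distance is at least $\ell_{y+1}\exp(-\xi\sup_{[0,y+2]}Y)$. By~\eqref{e:supY} and Lemma~\ref{l:dec}, $\cG_{\rm in}$ fails with $\bbP^*$-probability at most $C\rme^{-cy}$. By~\eqref{e:dom}, a bound of the same form holds under $\hP$.

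On $\cG_{\rm in}$, the ball of radius $2r_0$ around the root lies in $\{t>y\}$. For $r\le r_0$, we may therefore define $\Psi(r,\cI_{y,y})$ as the value of $F$ at the root of this geometry, with distances divided by $r$ and masses by $r^d$. Off $\cG_{\rm in}$ we set $\Psi:=0$. By~\eqref{e:scale} and $\bbE^*F=0$,
\begin{equation}\label{e:Psi}
\sup_{r\le r_0}\big|\bbE^*\Psi(r,\cI_{*,y})\big|\le\bbP^*(\cG_{\rm in}^{\rm c})\le C\rme^{-cy}\,.
\end{equation}
On $\cG_{\rm out}$, the radius $r':=\eps\,\rme^{\xi(y-h_1(z))}$ is a function of $\cO_y$, and $r'\le\rme^{-\xi(a+5)y}\le r_0$. By~\eqref{e:factor},
\begin{equation}\label{e:FPsi}
F_\eps(z)=\Psi(r',\cI_{y,y})\qquad\text{on }\ \cG_{\rm out}\cap\cG_{\rm in}\,.
\end{equation}

\smallskip
\emph{Conclusion.} By~\eqref{e:II} and~\eqref{e:FPsi}, the right hand side of~\eqref{e:I2} is within $C\rme^{-cy}$ of
\[
\hE\big[1_S(z)\,I'\,\Psi(r',\cI_{y,y})\big]\,.
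\]
The integrand is a function of $(\cO_y,\cI_{y,y})$, bounded by one. By~\eqref{e:TV}, we may replace $\cI_{y,y}$ by an independent copy of $\cI_{*,y}$ at a cost of $C\rme^{-cy}$. Integrating over this copy first and using~\eqref{e:Psi}, we get $\bbE I^2\le C\rme^{-cy}$. This is a positive power of $\eps$.
\end{proof}

\subsection{Lower tail of the volume}
\begin{proof}[Proof of Proposition~\ref{p:neg}]
Let $X=X(\cI_{*,0})$ be the $\mu^*$-mass of the set of points in $\{t>0\}$ whose distance to the root, along paths in $\{t>0\}$, is less than one. We claim that for every $q>0$,
\begin{equation}\label{e:X}
\bbP^*(X<\delta)=O(\delta^q)\qquad\text{as }\delta\to0\,.
\end{equation}

Define $y$ by $\rme^{-\gamma y}=\delta^{1/2}$, and shift time by the last passage time at level $y$. By~\ref{W1}, the backbone for $t\ge0$ becomes $y+Y$, where $Y$ is independent of the shifted decoration. In these coordinates, set
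\[
\Sigma:=\sum_{k\ge0}U_k\sup_{[k,k+2]}\rme^{-\xi Y}\,.
\]
Minkowski's inequality given $Y$, together with Lemmas~\ref{l:dec} and~\ref{l:sum}, shows that $\Sigma$ has all moments.

Let $J:=J_\Lambda$. A path across $[k,k+2]$ meets every loop around $[k,k+1]$ and every loop around $[k+1,k+2]$. Starting from any point of $[J,J+1]$, we can reach a loop around $[J,J+1]$ by a path of $D^\circ$-length at most $\Lambda$. From there we proceed to the root, alternating between loops and crossings. As $Y\ge0$, all of $[J,J+1]$ is thus within distance $\rme^{-\xi y}(\Lambda+\Sigma)$ of the root. If this is less than one, then
\[
X\ge\delta^{1/2}\Lambda^{-1}\exp\Big(-\gamma\sup_{[0,J+1]}Y\Big)\,.
\]
Consequently,
\[
\bbP^*(X<\delta)\le\bbP\big(\Lambda+\Sigma\ge\delta^{-1/(2d)}\big)+\bbP\Big(\Lambda\exp\Big(\gamma\sup_{[0,J+1]}Y\Big)>\delta^{-1/2}\Big)\,.
\]
The first term is $O(\delta^q)$ for every $\Lambda$. For the second, note that $J$ is independent of $Y$. By~\eqref{e:supY} and Part~4 of Lemma~\ref{l:dec}, we may choose $\Lambda$ so that $\exp(\gamma\sup_{[0,J+1]}Y)$ has a moment of order $2q$. This proves~\eqref{e:X}. Since $V^1\ge X$ on the cone, it also proves the first assertion.

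For the second assertion, write $\eps=\rme^{-\xi x}$ with $x\ge0$. If $|h_1(z)|\le j$, then~\eqref{e:factor} with $y=x+j$ gives
\[
V^1_\eps(z)\ge\rme^{-2\gamma j}X(\cI_{x+j,0})\,.
\]
We sum over the events $\{j-1\le|h_1(z)|<j\}$ and apply the Cauchy--Schwarz inequality, \eqref{e:dom} and~\eqref{e:H}. This yields
\[
\hE\,V^1_\eps(z)^{-q}\le C\big(\bbE^*X^{-4q}\big)^{1/4}\sum_{j\ge1}\rme^{2\gamma qj}\,\rme^{-c(j-1)^2}\,,
\]
which is finite and does not depend on $\eps$.
\end{proof}

\section{Strong representation around a typical point}\label{s:5}
It remains to prove Theorem~\ref{t:3}. For $m>0$, let $\bbP_m$ be the law of a pair $(A,\cL)$ in which $A|_{[0,\infty)}$, $A|_{(-\infty,0]}$ and $\cL$ are independent. The first has the law $P_m$ from~\ref{W2}, and the other two have the same laws as under $\bbP$. Write $\tilde\mu(\rmd z):=\rme^{-\gamma h_1(z)}\mu_h(\rmd z)$.

The next lemma is a form of the rooted measure of~\cite{DS,DRSV2,Po}. As we need it for the limiting measure and jointly with the metric, a proof is included in Subsection~\ref{s:5.1}.

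\begin{lem}\label{l:root}
For every measurable $\Phi\ge0$,
\begin{equation}\label{e:root}
\bbE\int_K\Phi(z,A^z,\cL^z)\,\tilde\mu(\rmd z)=\int_K\rmd z\int_0^\infty g'(m)\,\bbE_m\Phi(z,A,\cL)\,\rmd m\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $\mathbf P:=1_K(z)\,\rmd z\,g'(m)\,\rmd m\,\bbP_m$, with $\mathbf E$ the corresponding integral. This measure is infinite when $\gamma=2$, but $g'$ is bounded in all cases. By Lemma~\ref{l:root} and~\eqref{e:recon}, the law of $(z,A^z,\cL^z)$ under $\hP$ has density
\[
\varrho:=1/\mu^A(B^z)
\]
with respect to $\mathbf P$. Here $B^z$ is the disc $B_2(0)$ in the cylinder coordinates around $z$, and it contains $\{t\ge0\}$.

Under $\bbP_m$, the backbone after time $\sigma$ is $-m+Y$. Thus $\sigma\le\tau_y<\infty$ for all $y\ge0$. By~\ref{W1} and the stationarity of $\cL$, the inner part $\cI_{y,0}$ has the law of $\cI_{*,0}$, and its backbone is independent of $A|_{(-\infty,\tau_y]}$.

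Let $\cM:=\mu^A([\sigma,\sigma+1])$, so that $\varrho\le1/\cM$. Since
\[
\cM\ge\rme^{\gamma m}\exp\Big(-\gamma\sup_{[0,1]}Y\Big)\mu^\circ([\sigma,\sigma+1])\,,
\]
Lemma~\ref{l:dec} and~\eqref{e:supY} give
\begin{equation}\label{e:M}
\bbE_m\cM^{-q}\le C_q\,\rme^{-q\gamma m}\,,\qquad q>0\,.
\end{equation}
Applying the Cauchy--Schwarz inequality under $\bbP_m$ and integrating over $m$, we get for $q\ge1$, $G\ge0$ and Borel $S$,
\begin{equation}\label{e:key}
\mathbf E\big[1_S(z)\,G(\cI_{y,0})\,\cM^{-q}\big]\le C_q\,|S\cap K|\,\big(\bbE^*G(\cI_{*,0})^2\big)^{1/2}\,.
\end{equation}
The case $q=1$ is Part~1.

For Part~2, let $\mu_y:=\mu^A(\{t\ge\tau_y\})$. The circle $\{t=\tau_y\}$ has no mass, because $\mu^\circ$ is stationary and independent of $A$. So $\rme^{\gamma y}\mu_y$ is the total mass of the geometry built from $\cI_{y,0}$. On the cone, by Lemmas~\ref{l:dec} and~\ref{l:sum},
\[
\bbE^*\mu^*(\{t>0\})^{1/2}\le\bbE\mu^\circ([0,1])^{1/2}\sum_{k\ge0}\bbE\sup_{[k,k+1]}\rme^{-\gamma Y/2}<\infty\,.
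\]
Hence~\eqref{e:key} gives
\begin{equation}\label{e:muy}
\mathbf E\big[\mu_y^{1/4}\cM^{-5/4}\big]\le C\rme^{-\gamma y/4}\,.
\end{equation}
The left hand side of~\eqref{e:small} equals $\mathbf E[\varrho\cdot\varrho\mu_y]$. As $\varrho\mu_y\le1$, we have $\varrho\mu_y\le(\mu_y/\cM)^{1/4}$, and Part~2 follows from~\eqref{e:muy}.

For Part~3 we may assume that $y\ge1$. We first replace $\varrho$ by a function of the outer part. Let $E:=\{\tau_y>\tau_{y/2}+1\}$ and
\[
\varrho':=\frac{1_E}{\mu^A\big(B^z\cap\{t<\tau_y\}\big)}\,.
\]
This is determined by $\cO_y$. On $E$, the slab $[\sigma,\sigma+1]$ lies in $\{t<\tau_y\}$, so $\varrho'\le1/\cM$ and $\varrho'-\varrho=\varrho'\varrho\mu_y$. Therefore
\[
|\varrho'-\varrho|\le\mu_y^{1/4}\cM^{-5/4}+1_{E^{\rm c}}\cM^{-1}\,.
\]
The event $E^{\rm c}$ is determined by $\cI_{y/2,0}$, and on the cone it forces $\sup_{[0,1]}Y\ge y/2$. By~\eqref{e:key}, \eqref{e:supY} and~\eqref{e:muy},
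\begin{equation}\label{e:rho}
\mathbf E|\varrho'-\varrho|\le C\rme^{-cy}\,.
\end{equation}

Next, let $\Upsilon\in[0,1]$ be the total variation distance between the conditional law of $\cI_{y,y}$ given $\cO_y$ under $\bbP_m$, and the law of $\cI_{*,y}$. Under $\bbP_m$, the backbone before $\tau_y$, the shifted backbone after $\tau_y$, and the shifted decoration $\cL(\tau_y+\cdot)$ are independent. Part~2 of Lemma~\ref{l:dec} thus gives $\bbE_m\Upsilon^2\le\bbE_m\Upsilon\le C\rme^{-y}$. By the Cauchy--Schwarz inequality and~\eqref{e:M},
\[
\mathbf E[\varrho'\Upsilon]\le C\rme^{-y/2}\,.
\]
Since $\varrho'$ is a function of $\cO_y$, this is~\eqref{e:TV} with $\varrho'\mathbf P$ in place of $\hP$. By~\eqref{e:rho}, returning to $\hP$ changes each of the two measures in~\eqref{e:TV} by at most $C\rme^{-cy}$.

We turn to Part~4. Away from the root, $D^*$ and $\mu^*$ are locally comparable to $D^\circ$ and $\mu^\circ$, which have the required local properties. For the geometry of $h$ around any $z$, the set $\{t>T\}\cup\{o\}$ has finite mass and its diameter tends to $0$ as $T\to\infty$. By~\eqref{e:root} the same is true $\mathbf P$-a.e. It is then also true on the cone, since $\cI_{0,0}$ has the law of $\cI_{*,0}$ under every $\bbP_m$. The root is at a positive distance from each set $\{t\le T\}$. So the cone has the topology of the plane, and its small balls around $o$ are relatively compact. By~\eqref{e:scale}, the probability that $\cB_r(o)$ is relatively compact does not depend on $r$, and so it equals one.
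\end{proof}

\subsection{Proof of the rooted measure formula}\label{s:5.1}
\begin{proof}[Proof of Lemma~\ref{l:root}]
For $\beta,T>0$, let $\nu^\beta_T(\rmd z):=M^\beta_T(z)\,\rmd z$, where
\[
M^\beta_T(z):=g(A^z_T+\beta)\,1\Big\{\min_{[0,T]}A^z>-\beta\Big\}\exp\Big(\gamma\big(h_{\rme^{-T}}(z)-h_1(z)\big)-\frac{\gamma^2}2T\Big)\,.
\]
By Girsanov's theorem, the exponential factor changes the drift of $A^z$ on $[0,T]$ from $Q$ to $a$. By~\ref{W2} and Part~1 of Lemma~\ref{l:dec}, $M_T^\beta(z)$ is therefore a martingale in $T$ with mean $g(\beta)$. Moreover, if $\Phi$ involves the backbone only up to time $T$, then
\begin{equation}\label{e:mart}
\bbE\big[\Phi(z,A^z,\cL^z)M_T^\beta(z)\big]=\int_0^\beta g'(m)\,\bbE_m\Phi(z,A,\cL)\,\rmd m\,.
\end{equation}

Let $E_\beta$ be the event that $A^z_t>-\beta$ for all $t\ge0$ and $z\in B_1(0)$. By~\ref{F5} and $Q\ge2$, we have $\bbP(E_\beta)\to1$ as $\beta\to\infty$. On $E_\beta$,
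\begin{equation}\label{e:conv}
\nu_T^\beta\underset{T\to\infty}{\longrightarrow}\tilde\mu\qquad\text{vaguely on }B_1(0)\text{, in probability.}
\end{equation}
For $\gamma=2$, this follows from~\eqref{e:mu} and the second part of~\ref{F5}. For $\gamma<2$, it follows from~\eqref{e:mu}, because $Q>2$ and so $g(A^z_T+\beta)\to1$ uniformly in $z$.

\smallskip
\emph{Upper bound.} Fix $s>0$ and a disc $U=B_r(v)\subset B_1(0)$ with $3r<\rme^{-s}$. Let $\mathcal H$ be the completed $\sigma$-field generated by $h$, modulo constants, outside $\overline{B_{2r}(v)}$. Let $G\ge0$ be bounded and $\mathcal H$-measurable, and let $T_0:=\log(1/r)$.

For $z\in U$, the increments of $A^z$ after $T_0$ are independent of $G$ and $A^z|_{[0,T_0]}$ jointly. Hence $\bbE[GM^\beta_T(z)]$ is constant in $T\ge T_0$. By~\eqref{e:conv} and Fatou's lemma, for every continuous $\psi\ge0$ with compact support in $U$,
\[
\bbE\Big[1_{E_\beta}\,G\int\psi\,\rmd\tilde\mu\Big]\le\int\psi(z)\,\bbE\big[GM^\beta_{T_0}(z)\big]\,\rmd z\,.
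\]
By a monotone class argument, this inequality extends from the products $\psi(z)G$ to all non-negative functions which are measurable for the product of the Borel $\sigma$-field of $U$ and $\mathcal H$.

By locality~\ref{F1}, the restriction of $(A^z,\cL^z)$ to $\{t<s\}$ is measurable for this product $\sigma$-field. Indeed, for all $z\in U$ at once, it is obtained from the field, the internal metric and the measure outside $\overline{B_{2r}(v)}$, and it does not depend on the additive constant. With~\eqref{e:mart}, we find that for $\Phi\ge0$ depending only on $z$ and this restriction,
\[
\bbE\Big[1_{E_\beta}\int_U\Phi(z,A^z,\cL^z)\,\tilde\mu(\rmd z)\Big]\le\int_U\rmd z\int_0^\beta g'(m)\,\bbE_m\Phi(z,A,\cL)\,\rmd m\,.
\]
We patch together finitely many such discs to replace $U$ by $K$. Both sides are finite measures, so a second monotone class argument removes the restriction to $\{t<s\}$. Letting $\beta\to\infty$ gives ``$\le$'' in~\eqref{e:root}.

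\smallskip
\emph{Uniform integrability.} We claim that the family $(\nu_T^\beta(K))_{T\ge1}$ is uniformly integrable. In $B_{20}(0)$, write $h$ as a zero-boundary GFF $h^0$ plus a harmonic function. By the mean value property, $M^\beta_T(z)$ is unchanged when $h$ is replaced by $h^0$. Let $H_j:=\{\sup_K|h^0_1|\le j\}$.

We have $v_r(z)=\log(1/r)+O(1)$ on $K$. So on $H_j$, the density $M^\beta_T$ is bounded on $K$ by a constant times the integrand in~\ref{F6}, with $r=\rme^{-T}$ and with a larger $\beta$ depending on $j$. On the other hand, for every $z\in K$, the event $H_j$ is determined by $h^0$ outside $B_{1/\rme}(z)$. By the martingale property, for all $T\geq1$,
\[
\bbE\big[\nu^\beta_T(K);H_j^{\rm c}\big]=\bbE\big[\nu^\beta_1(K);H_j^{\rm c}\big]\,,
\]
and this tends to $0$ as $j\to\infty$. The claim follows.

\smallskip
\emph{Equality.} For $s\in(0,\infty]$, let $K_{\beta,s}$ be the compact set of $z\in K$ such that $A^z_t\ge-\beta$ for all $0\le t<s$. The right hand side of~\eqref{e:root} gives mass $g(\beta)|K|$ to $\{\inf_{t\ge0}A_t\ge-\beta\}$, and these sets exhaust the space as $\beta\to\infty$. In view of the upper bound, it is enough to show that
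\begin{equation}\label{e:last}
\bbE\,\tilde\mu(K_{\beta,\infty})\ge g(\beta)|K|\,.
\end{equation}

Choose a sequence $T_n\to\infty$ along which~\eqref{e:conv} holds almost surely on $E_{\beta'}$, for every integer $\beta'$. If $\beta'\ge\beta$ and $T\ge s$, then $\nu^\beta_T(K)\le\nu_T^{\beta'}(K_{\beta,s})$. Almost surely $E_{\beta'}$ occurs for some $\beta'\geq\beta$. The portmanteau theorem then gives $\limsup_n\nu^\beta_{T_n}(K)\le\tilde\mu(K_{\beta,s})$ for every finite $s$, and hence also for $s=\infty$. Since $\bbE\nu^\beta_T(K)=g(\beta)|K|$, uniform integrability and the reverse Fatou lemma yield~\eqref{e:last}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} M.~Ang, H.~Falconet and X.~Sun. Volume of metric balls in Liouville quantum gravity. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Be} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22, 2017.

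\bibitem{CKR} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{DDDF} J.~Ding, J.~Dub\'edat, A.~Dunlap and H.~Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132, 2020.

\bibitem{DGc} J.~Ding and E.~Gwynne. The critical Liouville quantum gravity metric induces the Euclidean topology. \emph{Front. Math.} 19, 2024. Numbering as in arXiv:2108.12067.

\bibitem{DGu} J.~Ding and E.~Gwynne. Uniqueness of the critical and supercritical Liouville quantum gravity metrics. \emph{Proc. Lond. Math. Soc.} 126, 2023.

\bibitem{DFGPS} J.~Dub\'edat, H.~Falconet, E.~Gwynne, J.~Pfeffer and X.~Sun. Weak LQG metrics and Liouville first passage percolation. \emph{Probab. Theory Related Fields} 178, 2020.

\bibitem{DMS} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

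\bibitem{DRSV1} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42, 2014.

\bibitem{DRSV2} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330, 2014.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.

\bibitem{El} G.~Elek. Parameter testing in bounded degree graphs of subexponential growth. \emph{Random Structures Algorithms} 37, 2010.

\bibitem{GMl} E.~Gwynne and J.~Miller. Local metrics of the Gaussian free field. \emph{Ann. Inst. Fourier} 70, 2020.

\bibitem{GM} E.~Gwynne and J.~Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.

\bibitem{GP} E.~Gwynne and J.~Pfeffer. KPZ formulas for the Liouville quantum gravity metric. \emph{Trans. Amer. Math. Soc.} 375, 2022.

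\bibitem{GS} E.~Gwynne and J.~Sung. The Minkowski content measure for the Liouville quantum gravity metric. \emph{Ann. Probab.} 52, 2024. arXiv:2211.04701.

\bibitem{HLW} L.~Hartung, O.~Louidor and T.~Wu. On the growth of the extremal and cluster level sets in branching Brownian motion. arXiv:2405.17634, 2024.

\bibitem{HP} N.~Holden and E.~Powell. Conformal welding for critical Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{LG} J.-F.~Le Gall. The volume measure of the Brownian sphere is a Hausdorff measure. \emph{Electron. J. Probab.} 27, 2022.

\bibitem{MN} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9, 2007.

\bibitem{MY} J.~Miller and Y.~Yuan. Minkowski content construction of the CLE gasket measure. arXiv:2604.13845, 2026.

\bibitem{Pf} J.~Pfeffer. Weak Liouville quantum gravity metrics with matter central charge $\mathbf c\in(-\infty,25)$. \emph{Probab. Math. Phys.} 5, 2024.

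\bibitem{Po} E.~Powell. Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation. \emph{Electron. J. Probab.} 23, 2018. Numbering as in arXiv:1704.06058.

\bibitem{Po2} E.~Powell. Critical Gaussian multiplicative chaos: a review. \emph{Markov Process. Related Fields} 27, 2021.

\bibitem{RV} R.~Rhodes and V.~Vargas. Gaussian multiplicative chaos and applications: a review. \emph{Probab. Surv.} 11, 2014.

\bibitem{RP} L.~C.~G.~Rogers and J.~W.~Pitman. Markov functions. \emph{Ann. Probab.} 9, 1981.

\bibitem{Wi} D.~Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} 28, 1974.

\end{thebibliography}
\end{document}
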